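\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D^D}
\newcommand{\En}{\mathscr E}
\newcommand{\Dis}{\mathscr D}
\newcommand{\W}{\mathscr W}
\newcommand{\ep}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title{A short existence proof for viscoelasticity in domains with growing cracks}
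\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sapio's existence theorems, including the energy-dissipation inequality, for the dynamic Maxwell model in a domain with a prescribed growing crack. A small inertial term turns the problem into a linear ordinary differential equation in a Hilbert space, and a single weak limit gives the solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the motion of a viscoelastic body in which a crack grows according to a given law. In the hereditary theory of Boltzmann and Volterra (see \cite{FM}) the stress is a linear functional of the history of the strain, and Maxwell's model corresponds to an exponential kernel. If $\Omega\subset\R^d$ is the reference configuration and $\Gamma_t$ is the crack at time $t$, the displacement $u$ solves
\begin{equation}\label{eq:main}
\ddot u(t)-\dive\Big((\A+\B)eu(t)-\int_0^t\frac1\beta\e^{-\frac{t-\tau}{\beta}}\B eu(\tau)\de\tau\Big)=f(t)-\dive F(t)\quad\text{in }\Omega\setminus\Gamma_t,\ t\in(0,T).
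\end{equation}
Here $eu$ is the strain, $\A$ and $\B$ are the elasticity and viscosity tensors, and $\beta>0$ is the relaxation time. The terms $f$ and $F$ account for the loads and for the history before time $0$. The cracks increase with $t$, but no regularity in time is assumed.

Without memory, existence for arbitrary growing cracks was proved by Dal Maso and Larsen \cite{DML} by time discretization; see \cite{DMT} for an abstract version and \cite{Ta} for elastodynamics. For \eqref{eq:main} existence is due to Sapio \cite{Sa}, who gave two proofs. The first, which follows Dafermos \cite{Da}, applies Lions' extension of the Lax--Milgram lemma on short intervals and joins the resulting solutions. It yields a bound in terms of the data. The second discretizes in time an equivalent system with an internal variable. It yields weak continuity in time, an energy-dissipation inequality, and the initial conditions in the strong sense. Uniqueness was later proved by Cianci and Dal Maso \cite{CDM} for regular cracks.

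Other methods are known for the related Dirichlet problem in expanding domains. Lazzaroni, Molinarolo, Riva, and Solombrino \cite{LMRS} simplified the discrete scheme by freezing the domain on each interval of a partition. Their argument rests on the existence theory and the energy balance for a fixed domain, and it requires an approximation of the test functions. Bonafini, Le, and Molinarolo \cite{BLM} use both this method and Lions' penalization \cite{Li}, the latter combined with a Galerkin scheme. For a regularization of abstract hyperbolic equations with variable domains see also \cite{BBL}.

Our Theorems~\ref{thm:one} and~\ref{thm:two} are the results of \cite{Sa}, under the same hypotheses, and we obtain both from one construction. To describe it, suppose that the Dirichlet datum is zero, and let $V_t^D$ be the space of admissible displacements at time $t$. We add the term $-\ep\dive(e\ddot u)$ to the left-hand side of \eqref{eq:main}. The inertial form then becomes a scalar product on the energy space, and the equation says that \emph{the acceleration is the orthogonal projection of the force onto $V_t^D$}. This is a linear ordinary differential equation with bounded coefficients, so Picard iteration solves it on all of $[0,T]$.

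Since the spaces $V_t^D$ increase, the constraint on the acceleration passes by integration to the velocity and to the displacement. In particular the velocity is a test function, and the energy balance follows from the chain rule. Moreover, every test function of the original problem is already admissible for the regularized one, so it only remains to take a weak limit as $\ep\to0$. The proof needs no discretization, no continuation argument, no approximation of test functions, and no existence theorem for hyperbolic equations. Its tools are the Riesz representation theorem, the contraction principle, and weak compactness.

The added term is classical: it represents lateral inertia in Love's theory of rods \cite{Lo}. On a fixed domain it is well known that such terms lead to ordinary differential equations in the energy space (see, e.g., \cite{OGAN}), and singular perturbations of this kind are studied, for instance, in \cite{Sh,BC}. What we add is the observation that this regularization is compatible with an arbitrary increasing family of constraints; we do not know of an earlier use of it for growing cracks. The internal variable, the associated energy, and the idea of deducing the strong initial conditions from the energy inequality are taken from \cite{Sa}. No result of that paper is used.

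Section~\ref{sec:not} collects the notation, and Section~\ref{sec:form} contains the hypotheses and the definitions. The theorems are stated and proved in Section~\ref{sec:ex}: we solve the regularized problem in Subsection~\ref{sub:reg}, estimate its solution in Subsection~\ref{sub:est}, and let $\ep\to0$ in Subsection~\ref{sub:lim}.

\section{Notation}\label{sec:not}

We write $\R^{d\times d}_{sym}$ for the symmetric $d\times d$ matrices and $eu:=\frac12(\nabla u+\nabla u^T)$ for the symmetrized gradient. The Lebesgue and Hausdorff measures are $\mathcal L^d$ and $\mathcal H^{d-1}$. For Banach spaces $X$ and $Y$, the dual of $X$ is $X'$, and $\mathscr L(X;Y)$ is the space of bounded linear maps. Integrals of vector-valued functions are Bochner integrals, and a dot denotes the time derivative. Elements of $H^1(0,T;X)$ are identified with their continuous representatives, and $C^0_w([0,T];X)$ is the space of weakly continuous maps. Finally, $[\phi]_0^t:=\phi(t)-\phi(0)$, and we omit the time variable under an integral sign when no confusion can arise.

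\section{The evolution problem and its weak solutions}\label{sec:form}

We adopt the setting of \cite{Sa}. Let $T,\beta>0$, and let $\Omega\subset\R^d$ be a bounded open set with Lipschitz boundary. The boundary is split into a Borel set $\partial_D\Omega$, possibly empty, and its complement $\partial_N\Omega$. The crack path $\Gamma\subset\overline\Omega$ and the cracks $\Gamma_t$ satisfy:
\begin{itemize}
\item[(E1)] $\Gamma$ is closed, $\mathcal L^d(\Gamma)=0$, and $\mathcal H^{d-1}(\Gamma\cap\partial\Omega)=0$;
\item[(E2)] each point of $\Gamma$ has an open neighborhood $U$ such that $(U\cap\Omega)\setminus\Gamma$ consists of two disjoint open sets with Lipschitz boundary;
\item[(E3)] the sets $\Gamma_t\subset\Gamma$ are closed, and $\Gamma_s\subset\Gamma_t$ for $0\le s\le t\le T$.
\end{itemize}
Let $H:=L^2(\Omega;\R^d)$ and $H^d_s:=L^2(\Omega;\R^{d\times d}_{sym})$, both with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let
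\[
V:=H^1(\Omega\setminus\Gamma;\R^d),\qquad V_t:=H^1(\Omega\setminus\Gamma_t;\R^d),\qquad V_t^D:=\{u\in V_t:u=0\text{ on }\partial_D\Omega\}.
\]
The set $\Omega\setminus\Gamma$ is a finite union of open sets with Lipschitz boundary. The trace theorem and the second Korn inequality \cite[Theorem 2.4]{OSY}, applied on each of them, show that the trace on $\partial\Omega$ is continuous on $V$ and that $\|u\|_V:=(\|u\|^2+\|eu\|^2)^{1/2}$ is equivalent to the $H^1$ norm. We use the geometry only through the following properties:
\begin{itemize}
\item[(S1)] $V\subset H$ is a separable Hilbert space with the norm $\|\cdot\|_V$;
\item[(S2)] $V_t^D\subset V_t$ are closed subspaces of $V$, and $V_s^D\subset V_t^D$ for $s\le t$;
\item[(S3)] $V_0^D$ is dense in $H$, since it contains $C_c^\infty(\Omega\setminus\Gamma;\R^d)$.
\end{itemize}
By (S3) we may regard $H$ as a subspace of $(V_0^D)'$. Weak compactness of bounded sets, together with (S1) and (S3), gives two elementary facts:
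\begin{itemize}
\item[(W1)] a bounded sequence in $V$ that converges weakly in $H$ converges weakly in $V$, to the same limit;
\item[(W2)] a bounded sequence in $H$ converges weakly if its scalar product with each element of $V_0^D$ converges.
\end{itemize}

The tensors $\A,\B\in L^\infty(\Omega;\mathscr L(\R^{d\times d}_{sym};\R^{d\times d}_{sym}))$ are symmetric, and there are constants $C_\A,C_\B>0$ such that
\begin{equation}\label{eq:coer}
\A(x)\eta\cdot\eta\ge C_\A|\eta|^2,\qquad \B(x)\eta\cdot\eta\ge C_\B|\eta|^2\qquad\text{for a.e. }x\in\Omega\text{ and all }\eta\in\R^{d\times d}_{sym}.
\end{equation}
The data satisfy:
\begin{itemize}
\item[(D1)] $f\in L^2(0,T;H)$ and $F\in H^1(0,T;H^d_s)$;
\item[(D2)] $z\in H^2(0,T;H)\cap H^1(0,T;V)$, with $z(t)\in V_t$ for every $t\in[0,T]$;
\item[(D3)] $u^0\in V_0$, $u^0-z(0)\in V_0^D$, and $u^1\in H$.
\end{itemize}
Equation \eqref{eq:main} is complemented by $u=z$ on $\partial_D\Omega$, by the natural boundary condition on $\partial_N\Omega\cup\Gamma_t$, and by $u(0)=u^0$, $\dot u(0)=u^1$. To make this precise we set
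\begin{align*}
\V&:=\{u\in L^2(0,T;V)\cap H^1(0,T;H):u(t)\in V_t\text{ for a.e. }t\},\\
\V^D&:=\{u\in\V:u(t)\in V_t^D\text{ for a.e. }t\},\\
\D&:=\{\varphi\in C_c^\infty(0,T;V):\varphi(t)\in V_t^D\text{ for every }t\},
\end{align*}
and $\|u\|_\V^2:=\|u\|^2_{L^2(0,T;V)}+\|\dot u\|^2_{L^2(0,T;H)}$.

\begin{definition}\label{def:weak}
A function $u\in\V$ is a \emph{weak solution of \eqref{eq:main}} if $u-z\in\V^D$,
\begin{equation}\label{eq:weak}
-\int_0^T(\dot u,\dot\varphi)\de t+\int_0^T\Big((\A+\B)eu(t)-\int_0^t\frac1\beta\e^{-\frac{t-\tau}{\beta}}\B eu(\tau)\de\tau,\,e\varphi(t)\Big)\de t=\int_0^T\big[(f,\varphi)+(F,e\varphi)\big]\de t
\end{equation}
for every $\varphi\in\D$, and
\begin{equation}\label{eq:ini}
\lim_{t\to0^+}\|u(t)-u^0\|=0,\qquad\lim_{t\to0^+}\|\dot u(t)-u^1\|_{(V_0^D)'}=0.
\end{equation}
\end{definition}

The memory can be encoded in an internal variable $w$. Fix $w^0\in H^d_s$ and define
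\[
\sigma(u,w):=\A eu+\B(eu-w),\qquad G(t):=F(t)-\e^{-\frac t\beta}\B w^0.
\]

\begin{definition}\label{def:sys}
A pair $(u,w)\in\V\times H^1(0,T;H^d_s)$ is a \emph{weak solution of the coupled system} if $u-z\in\V^D$, \eqref{eq:ini} holds, and
\begin{gather}
-\int_0^T(\dot u,\dot\varphi)\de t+\int_0^T(\sigma(u,w),e\varphi)\de t=\int_0^T\big[(f,\varphi)+(G,e\varphi)\big]\de t\quad\text{for every }\varphi\in\D,\label{eq:sys1}\\
\beta\dot w+w=eu\quad\text{a.e. in }(0,T),\qquad w(0)=w^0.\label{eq:sys2}
\end{gather}
\end{definition}

The elastic energy, the mechanical energy, the dissipation, and the total work are
\begin{align*}
Q(u,w)&:=\tfrac12(\A eu,eu)+\tfrac12(\B(eu-w),eu-w),\\
\En_{u,w}(t)&:=\tfrac12\|\dot u(t)\|^2+Q(u(t),w(t)),\qquad\qquad\Dis_w(t):=\beta\int_0^t(\B\dot w,\dot w)\de\tau,\\
\W_{tot}(t)&:=\int_0^t\big[(f,\dot u-\dot z)+(\sigma(u,w),e\dot z)-(\dot G,eu-ez)-(\dot u,\ddot z)\big]\de\tau+\big[(\dot u,\dot z)+(G,eu-ez)\big]_0^t.
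\end{align*}
The formula for the work in \cite{Sa} is the same. To see this, write $G=F-h$ with $h(t):=\e^{-t/\beta}\B w^0$, and use $[(h,ez)]_0^t-\int_0^t(\dot h,ez)\de\tau=\int_0^t(h,e\dot z)\de\tau$.

\section{Existence by inertial regularization}\label{sec:ex}

We measure the size of the data by
\[
K:=\|f\|_{L^2(0,T;H)}+\|F\|_{H^1(0,T;H^d_s)}+\|\ddot z\|_{L^2(0,T;H)}+\|z\|_{H^1(0,T;V)}+\|u^0\|_V+\|u^1\|+\|w^0\|.
\]
The letter $C$ denotes positive constants that depend only on $T$, $\A$, $\B$, and $\beta$. The following statements are Theorem 4.1 and Theorems 5.3 and 5.10 of \cite{Sa}, in the numbering of the arXiv version.

\begin{theorem}\label{thm:one}
Equation \eqref{eq:main} has a weak solution $u$ with $\|u\|_\V\le CK$, where $K$ is computed with $w^0=0$.
\end{theorem}

\begin{theorem}\label{thm:two}
For every $w^0\in H^d_s$ the coupled system has a weak solution $(u,w)$ such that
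\begin{itemize}
\item[(a)] $u\in C^0_w([0,T];V)$ and $\dot u\in C^0_w([0,T];H)\cap H^1(0,T;(V_0^D)')$;
\item[(b)] $\|u(t)\|_V+\|\dot u(t)\|\le CK$ for every $t\in[0,T]$;
\item[(c)] $\En_{u,w}(t)+\Dis_w(t)\le\En_{u,w}(0)+\W_{tot}(t)$ for every $t\in[0,T]$;
\item[(d)] $u(t)\to u^0$ in $V$, $\dot u(t)\to u^1$ in $H$, and $w(t)\to w^0$ in $H^d_s$, as $t\to0^+$.
\end{itemize}
\end{theorem}

We take $v=u-z$ as the unknown. Its data are
\[
g:=f-\ddot z\in L^2(0,T;H),\qquad v^0:=u^0-z(0)\in V_0^D,\qquad v^1:=u^1-\dot z(0)\in H.
\]
Since $H^1(0,T;X)$ embeds in $C^0([0,T];X)$, we have
\begin{equation}\label{eq:data}
\|g\|_{L^2(0,T;H)}+\|G\|_{H^1(0,T;H^d_s)}+\|v^0\|_V+\|v^1\|+\max_{t\in[0,T]}\big(\|G(t)\|+\|z(t)\|_V+\|\dot z(t)\|\big)\le CK.
\end{equation}

\subsection{The regularized problem}\label{sub:reg}
For $\ep>0$ we consider on $V$ the equivalent scalar product
\[
(\varphi,\psi)_\ep:=(\varphi,\psi)+\ep(e\varphi,e\psi),
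\]
with norm $\|\cdot\|_\ep$.

\begin{lemma}\label{lem:reg}
There exist $v_\ep\in H^2(0,T;V)$ and $w_\ep\in H^1(0,T;H^d_s)$ with the following properties, where $u_\ep:=v_\ep+z$ and $\sigma_\ep:=\sigma(u_\ep,w_\ep)$. For every $t\in[0,T]$, both $v_\ep(t)$ and $\dot v_\ep(t)$ belong to $V_t^D$. For a.e. $t\in(0,T)$,
\begin{gather}
(\ddot v_\ep(t),\varphi)_\ep=(g(t),\varphi)+(G(t)-\sigma_\ep(t),e\varphi)\quad\text{for every }\varphi\in V_t^D,\label{eq:r1}\\
\beta\dot w_\ep(t)+w_\ep(t)=eu_\ep(t).\label{eq:r2}
\end{gather}
Finally,
\begin{equation}\label{eq:r3}
v_\ep(0)=v^0,\qquad w_\ep(0)=w^0,\qquad(\dot v_\ep(0),\varphi)_\ep=(v^1,\varphi)\quad\text{for every }\varphi\in V_0^D.
\end{equation}
\end{lemma}

\begin{proof}
Let $P_t$ be the orthogonal projection of $V$ onto $V_t^D$ with respect to $(\cdot,\cdot)_\ep$. By (S2) and Pythagoras' theorem,
\[
\|P_t\varphi-P_s\varphi\|_\ep^2=\|P_t\varphi\|_\ep^2-\|P_s\varphi\|_\ep^2\qquad\text{for }s\le t\text{ and }\varphi\in V.
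\]
Thus $t\mapsto P_t\varphi$ is continuous wherever the monotone function $t\mapsto\|P_t\varphi\|_\ep^2$ is, that is, outside a countable set. By approximation with simple functions, $t\mapsto P_t\psi(t)$ is then measurable for every measurable $\psi\colon(0,T)\to V$.

The Riesz theorem defines $R\in\mathscr L(H\times H^d_s;V)$ by $(R(a,S),\varphi)_\ep=(a,\varphi)+(S,e\varphi)$ for all $\varphi\in V$. Consider the Cauchy problem for $y=(v,p,w)$ in $Y:=V\times V\times H^d_s$ given by
\begin{equation}\label{eq:ode}
\dot v=p,\qquad\dot p=P_tR\big(g(t),G(t)-\sigma(v+z(t),w)\big),\qquad\beta\dot w=ev+ez(t)-w,
\end{equation}
with initial value $y^0:=(v^0,P_0R(v^1,0),w^0)$. It has the form $\dot y=L(t)y+b(t)$, where $b\in L^2(0,T;Y)$, the operators $L(t)\in\mathscr L(Y;Y)$ are bounded by some $\Lambda$ independent of $t$, and $L(\cdot)y(\cdot)$ is measurable whenever $y$ is. The $k$-th iterate of the map $y\mapsto y^0+\int_0^{\,\cdot}(Ly+b)\de\tau$ on $C^0([0,T];Y)$ has Lipschitz constant at most $(\Lambda T)^k/k!$. Hence this map has a fixed point $(v_\ep,\dot v_\ep,w_\ep)$, which belongs to $H^1(0,T;Y)$ and solves \eqref{eq:ode}.

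Properties \eqref{eq:r1}--\eqref{eq:r3} follow from the definitions of $P_t$ and $R$. Moreover, $v_\ep(0),\dot v_\ep(0)\in V_0^D\subset V_t^D$, and $\ddot v_\ep(\tau)\in V_\tau^D\subset V_t^D$ for a.e. $\tau\le t$. As $V_t^D$ is a closed subspace, two integrations in time give $\dot v_\ep(t)\in V_t^D$ and $v_\ep(t)\in V_t^D$.
\end{proof}

\subsection{Energy estimate}\label{sub:est}
The work of the data on a pair $(v,w)$ will appear in the form
\[
J_{v,w}(t):=\int_0^t\big[(g,\dot v)+(\sigma(v+z,w),e\dot z)-(\dot G,ev)\big]\de\tau+\big[(G,ev)\big]_0^t.
\]

\begin{lemma}\label{lem:est}
For every $\ep>0$ and $t\in[0,T]$,
\begin{gather}
\tfrac12\|\dot v_\ep(t)\|_\ep^2+Q(u_\ep(t),w_\ep(t))+\Dis_{w_\ep}(t)\le\tfrac12\|v^1\|^2+Q(u^0,w^0)+J_{v_\ep,w_\ep}(t),\label{eq:en}\\
\|v_\ep(t)\|_V+\|\dot v_\ep(t)\|+\sqrt\ep\,\|e\dot v_\ep(t)\|+\|w_\ep(t)\|+\|\dot w_\ep(t)\|\le CK.\label{eq:bound}
\end{gather}
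\end{lemma}

\begin{proof}
We have $u_\ep\in H^1(0,T;V)$, and $eu_\ep-w_\ep=\beta\dot w_\ep$ by \eqref{eq:r2}. The chain rule therefore gives
\[
\frac{\mathrm d}{\mathrm dt}Q(u_\ep,w_\ep)=(\sigma_\ep,e\dot v_\ep+e\dot z)-\beta(\B\dot w_\ep,\dot w_\ep).
\]
Adding \eqref{eq:r1} with $\varphi=\dot v_\ep(t)\in V_t^D$, we get
\[
\frac{\mathrm d}{\mathrm dt}\Big(\tfrac12\|\dot v_\ep\|_\ep^2+Q(u_\ep,w_\ep)+\Dis_{w_\ep}\Big)=(g,\dot v_\ep)+(\sigma_\ep,e\dot z)+(G,e\dot v_\ep)=\frac{\mathrm d}{\mathrm dt}J_{v_\ep,w_\ep}.
\]
The choice $\varphi=\dot v_\ep(0)$ in \eqref{eq:r3} shows that $\|\dot v_\ep(0)\|_\ep\le\|v^1\|$, so \eqref{eq:en} follows by integration.

Let $M$ be the maximum on $[0,T]$ of the continuous function $\|\dot v_\ep\|_\ep+\|eu_\ep\|+\|w_\ep\|$. Then $\|\sigma_\ep\|\le CM$ and $\|ev_\ep\|\le M+CK$, so by \eqref{eq:data} the right-hand side of \eqref{eq:en} is at most $CK(K+M)$. At a maximum point, \eqref{eq:en} and \eqref{eq:coer} give $M^2\le CK(K+M)$, whence $M\le CK$. Since $\|v_\ep(t)\|\le\|v^0\|+TM$ and $\beta\|\dot w_\ep(t)\|\le M$, this proves \eqref{eq:bound}.
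\end{proof}

\subsection{Passage to the limit}\label{sub:lim}
By \eqref{eq:bound} there is a sequence $\ep\to0$, fixed from now on, along which
\begin{equation}\label{eq:conv}
v_\ep\wto v\quad\text{in }H^1(0,T;H),\qquad w_\ep\wto w\quad\text{in }H^1(0,T;H^d_s).
\end{equation}
We set $u:=v+z$ and $\sigma:=\sigma(u,w)$.

\begin{lemma}\label{lem:conv}
We have $v\in\V^D\cap C^0_w([0,T];V)$ and $\dot v\in C^0_w([0,T];H)\cap H^1(0,T;(V_0^D)')$, with $v(0)=v^0$, $\dot v(0)=v^1$, and $w(0)=w^0$. Moreover, for every $t\in[0,T]$,
\begin{equation}\label{eq:point}
v_\ep(t)\wto v(t)\ \text{ in }V,\qquad\dot v_\ep(t)\wto\dot v(t)\ \text{ in }H,\qquad w_\ep(t)\wto w(t)\ \text{ in }H^d_s.
\end{equation}
\end{lemma}

\begin{proof}
Evaluation at $t$ is a bounded linear map on $H^1(0,T;X)$. So \eqref{eq:conv}, \eqref{eq:bound}, and (W1) give the first and third limits in \eqref{eq:point}. In particular $v(0)=v^0$, $w(0)=w^0$, $v(t)\in V_t^D$, and $\|v(t)\|_V\le CK$. Being continuous in $H$ and bounded in $V$, the function $v$ is weakly continuous in $V$ by (W1). It is therefore measurable in $V$, and $v\in\V^D$.

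A fixed $\varphi\in V_0^D$ is admissible in \eqref{eq:r1} at almost all times. Integrating and using \eqref{eq:r3}, we find
\[
(\dot v_\ep(t),\varphi)+\ep(e\dot v_\ep(t),e\varphi)=(v^1,\varphi)+\int_0^t\big[(g,\varphi)+(G-\sigma_\ep,e\varphi)\big]\de\tau.
\]
The second term on the left is $O(\sqrt\ep)$ by \eqref{eq:bound}. The right-hand side converges by dominated convergence, because $\sigma_\ep$ is uniformly bounded and $\sigma_\ep(\tau)\wto\sigma(\tau)$ for every $\tau$. By (W2), $\dot v_\ep(t)$ has a weak limit $p(t)$ in $H$ for every $t$, with $\|p(t)\|\le CK$ and
\[
(p(t),\varphi)=(v^1,\varphi)+\int_0^t\big[(g,\varphi)+(G-\sigma,e\varphi)\big]\de\tau\qquad\text{for every }\varphi\in V_0^D.
\]
This formula shows that $p\in H^1(0,T;(V_0^D)')$ and, by (S3) and (W2), that $p(0)=v^1$ and $p\in C^0_w([0,T];H)$. Finally, $\dot v_\ep\wto p$ in $L^2(0,T;H)$ by dominated convergence, so $p$ is a representative of $\dot v$.
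\end{proof}

The theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Lemma~\ref{lem:conv} and (D2) give $u\in\V$, $u-z\in\V^D$, property (a), and \eqref{eq:ini}. Property (b) follows from \eqref{eq:point}, \eqref{eq:bound}, and \eqref{eq:data}. In the limits of integrals below we use \eqref{eq:point}, \eqref{eq:bound}, and dominated convergence.

\emph{The equations.} Passing to the weak limit in \eqref{eq:r2} in $L^2(0,T;H^d_s)$, we obtain \eqref{eq:sys2}. Given $\varphi\in\D$, we test \eqref{eq:r1} with $\varphi(t)$ and integrate by parts in time:
\[
-\int_0^T(\dot v_\ep,\dot\varphi)\de t-\ep\int_0^T(e\dot v_\ep,e\dot\varphi)\de t+\int_0^T(\sigma_\ep,e\varphi)\de t=\int_0^T\big[(g,\varphi)+(G,e\varphi)\big]\de t.
\]
The second term is $O(\sqrt\ep)$. Since $\int_0^T(g,\varphi)\de t=\int_0^T[(f,\varphi)+(\dot z,\dot\varphi)]\de t$, the limit of this identity is \eqref{eq:sys1}.

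\emph{The energy-dissipation inequality.} Fix $t\in[0,T]$. As $J$ is affine in $(v,w)$, we have $J_{v_\ep,w_\ep}(t)\to J_{v,w}(t)$. We use $\|\cdot\|\le\|\cdot\|_\ep$ in \eqref{eq:en}, and then the weak lower semicontinuity of nonnegative continuous quadratic forms along \eqref{eq:conv} and \eqref{eq:point}. This gives
\begin{equation}\label{eq:enlim}
\big[\tfrac12\|\dot v\|^2+Q(u,w)\big]_0^t+\Dis_w(t)\le J_{v,w}(t).
\end{equation}
Since $\dot u=\dot v+\dot z$ and $g=f-\ddot z$,
\[
\big[\tfrac12\|\dot u\|^2-\tfrac12\|\dot v\|^2\big]_0^t=\big[(\dot u,\dot z)\big]_0^t-\int_0^t(\dot z,\ddot z)\de\tau=\W_{tot}(t)-J_{v,w}(t).
\]
The sum of this identity and \eqref{eq:enlim} is (c).

\emph{The initial conditions.} By \eqref{eq:coer}, $2\En_{u,w}(t)$ is the square of an equivalent Hilbert norm of the triple $(\dot u(t),eu(t),w(t))\in H\times H^d_s\times H^d_s$. As $t\to0^+$, this triple converges weakly to $(u^1,eu^0,w^0)$. Hence $\W_{tot}(t)\to0$, because $\dot z$, $ez$, and $G$ are strongly continuous, and (c) gives $\limsup_{t\to0^+}\En_{u,w}(t)\le\En_{u,w}(0)$. The triple therefore converges strongly. Together with $u\in C^0([0,T];H)$, this proves (d).
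\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Apply Theorem~\ref{thm:two} with $w^0=0$. Then $G=F$, and \eqref{eq:sys2} gives
\[
w(t)=\int_0^t\frac1\beta\e^{-\frac{t-\tau}{\beta}}eu(\tau)\de\tau.
\]
With this expression for $w$, equation \eqref{eq:sys1} becomes \eqref{eq:weak}. The estimate follows from (b).
\end{proof}

\begin{remark}
Only (S1)--(S3) were required of the function spaces. The proof therefore also covers the antiplane case, in which $u$ is scalar, $eu$ is replaced by $\nabla u$, and $H^d_s$ by $L^2(\Omega;\R^d)$.
\end{remark}

\end{document}
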